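# Exact finite-size crossover functions of the random dimerized XX spin-1/2 chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 XX ring with random, weakly dimerized bonds is studied through its free-fermion representation. We prove that $N^2$ times the average longitudinal spin correlation converges to a universal function of the relative distance $r/N$ and the scaled dimerization, and we calculate this function. Without dimerization it is given by a weight-two Eisenstein series, and its magnitude half way around the ring is $\Gamma(1/4)^8/24\pi^5$. The formula replaces the numerical curves and fitted corrections to the chord length used so far. No renormalization-group approximation is made. We also prove that the typical longitudinal correlation has a scaling limit in the variable $N|\delta|^{4/3}$, which offers an explanation of the exponent 1.3 seen by Henelius and Girvin.

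## I. INTRODUCTION

The aim of this paper is to determine exactly how the correlations of a random XX ring depend on its size and dimerization. We first recall what is known.

Using the decimation scheme of Ma, Dasgupta and Hu [1], Fisher [2] argued that the random chain is in a random singlet (RS) phase. Average spin correlations then decay as $r^{-2}$ and typical ones as $\exp(-{\rm const}\sqrt r)$. Dimerization leads to the random dimer (RD) phase [3]. Within the same scheme, Hoyos *et al.* [4] found the universal amplitude $-1/12$ of the longitudinal correlation on the infinite chain, and Juhász [5] found subleading terms.

For rings, the results we know of are numerical. Henelius and Girvin [6] confirmed the RS exponents and obtained RS–RD crossover functions by data collapse. Their typical spin correlations collapsed with a length $\delta^{-1.3}$ instead of the expected $\delta^{-1}$, which they left unexplained. Iglói and Lin [7] and Fagotti, Calabrese and Moore [8] observed that the conformal chord length does not describe finite-size effects in the entanglement entropy. Getelina and Hoyos [9] found the same for average correlations. References [8] and [9] describe the deviation by trigonometric fits.

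Here we obtain the full two-variable crossover function of the average longitudinal correlation, with a proof for the exact ground state. We then treat the typical longitudinal correlation.

Several ideas are borrowed. The link between decimation and extrema of a random walk is from Refs. [10], and the Brownian theory of these extrema is from Refs. [11]. Collin, Giacomin and Hu [12] used such extrema, and reflected Brownian motion, in their rigorous work on the random field Ising chain. The picture of a singlet spread over two clusters appears in Ref. [4]. A related Brownian calculation, for the global extrema on an interval, is in Ref. [13].

## II. MODEL

On a ring with an even number $N$ of sites, let

$$H=\sum_{j=1}^N J_j(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}),\qquad \ln J_j=X_j+(-1)^{j+1}v\delta .\tag{1}$$

The $X_j$ are independent copies of a variable $X$ with variance $v>0$ and $\mathbb E e^{\theta|X|}<\infty$ for some $\theta>0$. Rescaling $H$, we take $\mathbb EX=0$. The parameter $\delta$ is the dimerization of Ref. [6], whose flat distributions are of this form with $v=1$.

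The ground state is unique and has total $S^z=0$ [14]. We study

$$C^z(r)=\frac4N\sum_j\mathbb E\langle S^z_jS^z_{j+r}\rangle,\qquad 
\ln C^z_{\rm typ}(r)=\frac1N\sum_j\mathbb E\ln|4\langle S^z_jS^z_{j+r}\rangle| .$$

The correlations vanish for even $r\neq0$, so $r$ is always odd. The scaling limit is

$$N\to\infty,\qquad r/N\to x\in(0,1),\qquad \delta\sqrt{vN}\to\mu\in\mathbb R,\tag{2}$$

and we put $y=1-x$. A quantity is called *negligible* if it is smaller than every power of $1/N$. Positive constants $c,C$ may change from line to line.

## III. MAPPING TO FREE FERMIONS

The Jordan–Wigner transformation [14] gives $N/2$ free fermions, with a sign $(-1)^{N/2-1}$ on the closing bond. Multiply the $j$th orbital by $i^j$. The hopping matrix becomes $i\mathsf T/2$, where $\mathsf T$ is real and antisymmetric, with $\mathsf T_{j,j+1}=J_j$ for $j<N$ and $\mathsf T_{1N}=J_N$. Wick's theorem gives

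$$4\langle S_j^zS_k^z\rangle=-g^2,\qquad g=|{\rm sgn}(i\mathsf T)_{jk}|=\frac2\pi\left|\int_0^\infty(\omega+\mathsf T)^{-1}_{jk}\,d\omega\right|\le1\tag{3}$$

for $k=j+r$.

For a set $\Lambda$ of sites, let $Z_\Lambda$ be the monomer–dimer sum [15]. It runs over sets of disjoint bonds in $\Lambda$, with weight $J_i^2$ per bond and $\omega$ per unmatched site. Let $P_o$, $P_e$ and $P_{[j,k]}$ be the products of the couplings on odd bonds, on even bonds, and between $j$ and $k$. Expanding the determinant and the cofactor over permutations yields

$$(\omega+\mathsf T)^{-1}_{jk}=\pm\frac{P_{[j,k]}Z_{(k,j+N)}+P_{[k,j+N]}Z_{(j,k)}}{Z_{\rm ring}+2P_oP_e}.\tag{4}$$

The two terms have the same sign. Indeed, for $1\le j<k\le N$ the direct path carries $(-1)^{k-j}=-1$, and the other path carries $-1$ from the closing bond.

Now define a walk $u$ on $\mathbb Z$ by

$$u_{i+1}-u_i=(-1)^{i+1}\ln J_i,\qquad u_0=0,\qquad \Delta=u_{i+N}-u_i .$$

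It has drift $v\delta$ and variance $v$ per step.

Compare a matching with the perfect matching by even bonds. They differ either on the whole ring or on a family of disjoint *arcs* $[a,b]$, with $a$ even, $b$ odd and $0<b-a<N$. After division by $P_e^2$, the denominator of (4) is therefore the partition function of a gas of disjoint arcs with weights

$$\omega^2e^{2(u_b-u_a)} .\tag{5}$$

There is one additional *full* configuration, of weight $e^{2\Delta}+2e^{\Delta}$, which we regard as covering every site and bond.

Take $j$ even, and let $Q(\omega)$ be the probability in this gas that no site of $[j,k]$ is covered. The corresponding matchings have total weight $(J_jJ_{j+2}\cdots J_{k-1})^2Z_{(k,j+N)}$. Hence

$$g=G+G',\qquad G=\frac2\pi\,e^{u_k-u_j}\int_0^\infty Q(\omega)\,d\omega .\tag{6}$$

Here $G'\ge0$ is the same expression for $[k,j+N]$, with $u$ replaced by $-u$ and the parities exchanged. The case of odd $j$ follows by $\delta\to-\delta$.

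## IV. RESULTS

### A. The average correlation

Define

$$K(t)=\pi t^3\sum_{l=1,3,5,\dots}\frac{l^2}{\cosh^2(\pi lt/2)},\tag{7}$$

$$F(x,y)=\frac{e^{-\mu^2x/2}}{x^2}\left[e^{-\mu^2y/2}K\big(\sqrt{x/y}\big)+\frac{\mu^2}2\int_0^y e^{-\mu^2s/2}K\big(\sqrt{x/s}\big)\,ds\right].\tag{8}$$

**Theorem 1.** *In the limit (2), for every bond distribution allowed in (1),*

$$-N^2C^z(r)\longrightarrow\Phi(x,\mu)=F(x,1-x)+F(1-x,x).\tag{9}$$

Since the sequences in (2) are arbitrary, the convergence is locally uniform in $(x,\mu)$. The proof uses three lemmas, which are proved in Appendices A–C.

Put $L=\ln^2N$, $M=2\lfloor N^{1/10}\rfloor$ and $R=N^{1/5}$. Split the ring into two windows and two long intervals:

$$W=[j-M,j+M],\qquad W'=[k-M,k+M],$$
$$I_0=[j+M,k-M],\qquad I_1=[k+M,j+N-M].$$

Call a sample *good* if all steps of $u$ are at most $L$ in size, and $u$ oscillates by more than $2N^{1/3}$ on each of $I_0$ and $I_1$. Bad samples have negligible probability. For the first condition this follows from the exponential moment. For the second, apply the central limit theorem to disjoint blocks of length $N^{2/3}$. In a good sample, $u$ oscillates by at most $R$ on each window.

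The weights of the two sites within their windows are

$$p=\Big(\sum_{a\in W,\ a\text{ even}}e^{-2(u_a-u_j)}\Big)^{-1},\qquad p'=\Big(\sum_{b\in W',\ b\text{ odd}}e^{2(u_b-u_k)}\Big)^{-1}.$$

Given margins $\eta,\zeta$, consider three conditions.

1. On $I_0$, $\;u_j+\eta<u<u_k-\eta$.
2. Followed rightwards through $I_1$, the walk becomes $\le u_j-\zeta$, and does so before it becomes $\ge u_k-\eta$.
3. Followed leftwards through $I_1-N$, the walk becomes $\ge u_k+\zeta$, and does so before it becomes $\le u_j+\eta$.

Let $\Omega_+$ be the event that they hold with $(\eta,\zeta)=(3L,3R)$. Let $\Omega_-\supset\Omega_+$ be the event that they hold with $(\eta,\zeta)=(-2L,-2R)$.

**Lemma 1.** *Uniformly over good samples,*

$$\sqrt{pp'}\,1_{\Omega_+}-O(N^{-3})\le G\le\sqrt{pp'}\,1_{\Omega_-}+O(N^{-3}).$$

Next let $B$ on $[0,x]$ and $\tilde B$ on $[0,y]$ be independent Brownian motions from $0$, with unit variance and drifts $\mu$ and $-\mu$. For $\epsilon_1,\dots,\epsilon_4>0$ and real $\gamma$, put $h=\epsilon_2+B(x)+\epsilon_3$. Let $\Omega_B$ be the event that

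- $h>2|\gamma|$, and $\epsilon_2+B$ stays in $(0,h)$;
- each of $\epsilon_4+\tilde B(t)$ and $\epsilon_1+\tilde B(y)-\tilde B(y-t)$ becomes $\ge h+\gamma$ by time $y$, before it reaches $0$.

**Lemma 2.** *As the $\epsilon_i$ and $\gamma$ tend to zero,*

$$\frac{\mathbb P(\Omega_B)}{\epsilon_1\epsilon_2\epsilon_3\epsilon_4}\to\Psi(x,y,\mu)=2\int_0^\infty\alpha_h(x)\beta_h(y)\,dh,$$

*locally uniformly in $x,y>0$ and $\mu$. With $\kappa=\sqrt{2s+\mu^2}$, the Laplace transforms of $\alpha_h$ and $\beta_h$ are*

$$\hat\alpha_h(s)=\frac{\kappa}{\sinh\kappa h},\qquad \hat\beta_h(s)=\frac{\kappa}{\sinh \kappa h}\,\frac{\kappa\coth\kappa h-\mu}{s}.\tag{10}$$

Finally, the heights at the window edges are

$$d_1=u_{j-M}-u_j,\quad d_2=u_{j+M}-u_j,\quad d_3=u_k-u_{k-M},\quad d_4=u_k-u_{k+M}.$$

**Lemma 3.** *For deterministic $\eta=O(L)$, both $\mathbb E[p\,(d_1+\eta)_+(d_2+\eta)_+]$ and $\mathbb E[p'(d_3+\eta)_+(d_4+\eta)_+]$ tend to $v$.*

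*Proof of Theorem 1.* We use the Komlós–Major–Tusnády theorem [16]. It couples a walk with exponential moments to a Brownian motion so that their maximal difference over $N$ steps exceeds $C\ln N+z$ with probability at most $Ce^{-cz}$.

Apply it to pairs of steps. Outside a negligible event, the increments of $u$ on $I_0$ and of $-u$ on $I_1$ lie within $L$ of $\sqrt{vN}B$ and $\sqrt{vN}\tilde B$. Here time is measured in units of $N$, and the lengths and drift converge to $x,y,\mu$. The coupling is independent of the steps inside the windows.

For good samples, the coupling gives two inclusions:

- $\Omega_-$ implies $\Omega_B$ with $\epsilon_i=(d_i+6L)/\sqrt{vN}$ and $\gamma=-5R/\sqrt{vN}$.
- $\Omega_B$ with $\epsilon_i=(d_i-6L)/\sqrt{vN}$ and $\gamma=5R/\sqrt{vN}$ implies $\Omega_+$.

We take $\Omega_B$ to be empty if some $\epsilon_i\le0$. By Lemma 2, the probabilities of $\Omega_\pm$ conditional on the windows lie between the two values

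$$\frac{\Psi+o(1)}{(vN)^2}\prod_{i=1}^4(d_i\mp6L)_+ ,$$

up to negligible terms and uniformly for $|d_i|\le R$. The windows are independent, so Lemmas 3 and 1 give

$$N^2\,\mathbb E[pp'1_{\Omega_\pm}]\to\Psi(x,y,\mu),\qquad N^2\,\mathbb EG^2\to\Psi(x,y,\mu).\tag{11}$$

The variance $v$ has cancelled. In the same way, $N^2\,\mathbb EG'^2\to\Psi(y,x,-\mu)$.

For the cross term, let $\Omega_-'$ be the analogue of $\Omega_-$ for $G'$, whose window weights are again $p$ and $p'$. The events $\Omega_+$ and $\Omega_-'$ are disjoint. Indeed, condition 3 of $\Omega_+$ and condition 1 of $\Omega'_-$ give $u_{k-N}>u_k+3R-2L$. Condition 2 of $\Omega_-'$ then forces $u\ge u_{k-N}-2R>u_k$ somewhere on $I_0$, contradicting condition 1 of $\Omega_+$. Therefore, by (11),

$$\mathbb E\,GG'\le\mathbb E[pp'(1_{\Omega_-}-1_{\Omega_+})]+O(N^{-3})=o(N^{-2}).$$

Averaging over the parity of $j$ now gives (9), with $F$ the even part of $\Psi$ in $\mu$.

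It remains to evaluate this even part. The even part of $\hat\beta_h$ is $(2+\mu^2/s)\cosh\kappa h/\sinh^2\kappa h$. At $\mu=0$, the inverse transforms of $\kappa/\sinh\kappa h$ and $\cosh\kappa h/\sinh^2\kappa h$ are

$$a_h(x)=\frac{\pi^2}{h^3}\sum_{m\ge1}(-1)^{m+1}m^2e^{-\pi^2m^2x/2h^2},\qquad 
c_h(y)=\frac{2h}{\sqrt{2\pi y^3}}\sum_{l\text{ odd}}l^2e^{-l^2h^2/2y},$$

where $l$ runs over positive odd integers. Thus $\alpha_h(x)=e^{-\mu^2x/2}a_h(x)$, and the even part of $\beta_h(y)$ is

$$2e^{-\mu^2y/2}c_h(y)+\mu^2\int_0^ye^{-\mu^2s/2}c_h(s)\,ds .$$

Integrate term by term, using $\int_0^\infty h^{-2}e^{-a/h^2-bh^2}dh=\frac12\sqrt{\pi/a}\,e^{-2\sqrt{ab}}$. The resulting double series converges absolutely, and

$$4\int_0^\infty a_h(x)c_h(y)\,dh=\frac{4\pi}{\sqrt{xy^3}}\sum_{l\text{ odd}}\sum_{m\ge1}(-1)^{m+1}ml^2e^{-\pi ml\sqrt{x/y}}=\frac{K(\sqrt{x/y})}{x^2}.$$

This yields (8). ∎

### B. The RS phase

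At $\mu=0$ the result simplifies. Introduce the Eisenstein series

$$A(t)=1-24\sum_{l\text{ odd}}\frac{l}{e^{\pi lt}+1}=\frac1\pi\frac{d}{dt}\ln\Big[e^{\pi t}\prod_{l\text{ odd}}(1+e^{-\pi lt})^{24}\Big],$$

so that $K=t^3A'/6$.

We use the following classical facts [17]. The bracket equals $16/[m(1-m)]$, where $m$ is the elliptic parameter with nome $e^{-\pi t}$. Also $m(1/t)=1-m(t)$ and $dm/dt=-\pi m(1-m)\theta_3^4$. It follows that

$$A=(1-2m)\theta_3^4,\qquad A(1/t)=-t^2A(t).$$

With $t=\sqrt{x/(1-x)}$, Eq. (9) becomes $\Phi\,dx=\frac13[(1+t^2)A'+2tA]\,dt$. That is,

$$\boxed{\;\Phi(x,0)=\frac13\,\frac{d}{dx}\left[\frac{1}{1-x}\,A\Big(\sqrt{\tfrac{x}{1-x}}\Big)\right].\;}\tag{12}$$

At $t=1$ one has $m=1/2$ and $\theta_3^2=\Gamma(1/4)^2/2\pi^{3/2}$. Hence

$$\Phi(\tfrac12,0)=8K(1)=\frac{\Gamma(1/4)^8}{24\pi^5}=4.065\ldots\tag{13}$$

For small $x$,

$$\Phi(x,0)=\frac1{3x^2}+O\big(x^{-5/2}e^{-\pi/\sqrt x}\big).$$

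The leading term is the amplitude of Ref. [4]. Unlike the chord formula $\pi^2/(3\sin^2\pi x)$, the exact function has no power corrections in $x$.

Getelina and Hoyos [9] fitted their data by multiplying the chord length by

$$1+0.135\sin^2\pi x-0.414\sin^4\pi x+0.179\sin^6\pi x .$$

Table I compares this fit with (12), which has no adjustable parameter.

**Table I.** Values of $\Phi(x,0)$.

| $x$ | Eq. (12) | Fit of Ref. [9] | Chord formula |
|---|---|---|---|
| 1/6 | 12.82 | 12.88 | 13.16 |
| 1/4 | 6.78 | 6.76 | 6.58 |
| 1/2 | 4.07 | 4.06 | 3.29 |

Theorem 1 also determines the shape of the block fluctuation $V(\ell)=\mathbb E\langle(S_1^z+\dots+S^z_\ell)^2\rangle$ at $\delta=0$. Since the total $S^z$ vanishes, for $\ell\le N/2$ we have

$$V(\ell)=-\frac14\sum_r\min(r,N-r,\ell)\,C^z(r).$$

Only distances between $\ell$ and $N-\ell$ enter $V(N/2)-V(\ell)$. For $\ell/N\to x\in(0,\frac12]$, Eqs. (9) and (12) therefore give

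$$V(N/2)-V(\ell)\to\frac14\int_x^{1/2}(s-x)\Phi(s,0)\,ds=\frac1{12}\ln\frac{Y(1/2)}{Y(x)},$$

$$Y(x)=x\exp\left\{-\int_0^x\Big[1-A\Big(\sqrt{\tfrac{1-s}{s}}\Big)\Big]\frac{ds}s\right\}.\tag{14}$$

For this observable, $Y$ is the exact replacement of $\pi^{-1}\sin\pi x$.

In a product of singlets, the block entropy is $4\ln2$ times the block fluctuation. Within the RS picture, $Y$ is thus the entropy scaling function sought in Ref. [8]. Equation (14) gives $\pi Y(1/2)\approx1.15$, and the fit of Ref. [8] gives $1+\frac43(0.115)\approx1.15$.

### C. The RD phase

Henelius and Girvin plotted the ratio of dimerized to undimerized correlations at $r=N/2-1$ against $w=N\delta^2/2$, for $v=1$. By Theorem 1, the limiting curve of their Fig. 13 is

$$\frac{C^z(\delta)}{C^z(0)}\to e^{-w}+\frac{w}{2K(1)}\int_0^1e^{-w(1+s)/2}K(s^{-1/2})\,ds .\tag{15}$$

We turn to the typical correlation. Appendix D defines a functional $\mathcal F_x$ of a standard driftless Brownian motion $B$ on $[0,1]$, and proves the following.

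**Theorem 2.** *(a) In the limit (2),*

$$\frac{\ln C^z_{\rm typ}}{\sqrt{vN}}\to-2e^{-\mu^2/2}\,\mathbb E[\mathcal F_x\cosh\mu B(1)].$$

*(b) Suppose that on some interval the law of $X$ has a smooth positive density. If $r/N\to x$ and $N|\delta|^{4/3}$ stays bounded, then*

$$\ln\frac{C^z_{\rm typ}(\delta)}{C^z_{\rm typ}(0)}=-c_x\,\big(vN|\delta|^{4/3}\big)^{3/2}+o(1),\qquad c_x=\mathbb E[\mathcal F_x\,(B(1)^2-1)].\tag{16}$$

The mechanism is that $\ln C^z_{\rm typ}$ is $\sqrt N$ times a smooth *even* function of $\delta\sqrt N$. The term proportional to $N\delta$ is absent, and the next one is proportional to $N^{3/2}\delta^2$.

At fixed $N\delta$, the variable first tried in Ref. [6], the ratio in (16) therefore tends to $1$. Provided $c_x\ne0$, the ratio departs from $1$ at $N\sim|\delta|^{-4/3}$, in agreement with the observed exponent 1.3. We have not evaluated $c_x$ or proved that it is nonzero.

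## V. CONCLUSION

We have derived the finite-size crossover function of the average longitudinal correlation of the random dimerized XX ring, Eq. (9). It holds for the exact ground state at any fixed nonzero disorder strength, and its amplitude is universal. In the RS phase it reduces to the modular expression (12), which also fixes the finite-size shape (14) of block fluctuations. For the typical correlation we have identified the scaling variable $N|\delta|^{4/3}$.

The proofs concern the longitudinal component. They do not cover the transverse and string correlations, including the transverse collapse shown in Fig. 19 of Ref. [6]. The identification of (14) with the entropy scaling function relies on the RS picture.

## APPENDIX A: PROOF OF LEMMA 1

Put $h=u_k-u_j$ and $\omega=ze^{-h}$. An arc then has weight $z^2e^{2(u_b-u_a-h)}$, and $G=\frac2\pi\int_0^\infty Q\,dz$. Inserting the arc $[j,k]$ shows that $Q\le1/(1+z^2)$. With an error $O(N^{-3})$, we may therefore restrict to $N^{-3}\le z\le N^3$.

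We use the following comparison repeatedly. Suppose each configuration in some class admits a move that multiplies its weight by at least $N^{-6}e^{2L}$. A move means inserting, deleting or splitting an arc, or shifting one endpoint. Each image has $O(N^2)$ preimages, so the class has negligible probability.

The reflection $u_i\to-u_{j+k-i}$ preserves the gas and exchanges conditions 2 and 3. It therefore suffices to argue on the left side.

**If $\Omega_-$ fails, $Q$ is negligible.** Consider configurations that leave $[j,k]$ uncovered.

Suppose condition 1 fails. By symmetry we may assume that some even $a\in[j,k]$ has $u_a\le u_j-L$. Insert $[a,k]$.

If condition 1 holds, then $h\ge N^{1/3}$, because the sample is good. Suppose condition 3 fails. There are two cases.

- The walk drops to $u_j-2L$ first. Then some even $a\in(k-N,j)$ has $u_a\le u_j-L$, with $u\le u_k-R$ on $[a,j]$. If $[a,j]$ is uncovered, insert $[a,k]$. Otherwise extend the last arc before $j$ up to $k$, which gains at least $e^{2R}$.
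- The walk never reaches $u_k-2R$ on $I_1-N$. Then $u\le u_k-R$ on $[k-N,j]$, and in particular $\Delta\ge R$. If an arc is present, extend the last one before $j$ up to $k$. The empty configuration has probability at most $e^{-2\Delta}$, by comparison with the full one.

**Upper bound on $\Omega_-$.** Let $\tilde Q\le Q$ be the probability that $\bar I=[j-M,k+M]$ is uncovered. Suppose $[j,k]$ is uncovered but an arc ends in $[j-M,j)$. Extending the last such arc to $k$ gains at least $e^{2(h-R)}$. The right side is symmetric, so $Q-\tilde Q$ is negligible.

The arcs in $\bar I$ running from $W$ to $W'$ have total weight $z^2/pp'$. Hence

$$\tilde Q\,(1+z^2/pp')\le1 .\tag{A1}$$

Integration over $z$ gives $G\le\sqrt{pp'}+O(N^{-3})$.

**Lower bound on $\Omega_+$.** We may assume $p,p'\ge N^{-6}$, since otherwise the bound is trivial. It suffices to show that (A1) is an equality up to a negligible error.

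Condition 3 provides an odd site $c\in I_1-N$ with $u_c\ge u_k+2R$ and $u>u_j+3L$ on $[c,j-M]$. The empty configuration and the single arc $[j-M,c+N]$ together weigh at least $1+z^2e^{2\Delta+2R}$. So the full configuration is negligible.

Suppose an arc $[a,b]$ has $a<j-M<b$.

- If $a<c$, split it into $[a,c]$ and $[j-M,b]$. This gains at least $z^2e^{2R}$.
- If $a>c$ and $b>j$, move $a$ to $j$. This gains at least $e^{6L}$.
- If $a>c$ and $b<j$, delete the arc. This gains at least $z^{-2}e^{2(h-R)}$.

Thus, apart from negligible events, every arc that meets $\bar I$ lies inside it.

The bounds on $p,p'$ give $u_a\ge u_j-3\ln N$ for even $a\in W$, and $u_b\le u_k+3\ln N$ for odd $b\in W'$. Moreover $u\ge u_j+3L$ on $\bar I\setminus W$, and $u\le u_k-3L$ on $\bar I\setminus W'$. Any arc in $\bar I$ that does not run from $W$ to $W'$ therefore has $u_b-u_a\le h-2L$, and can be deleted.

The remaining configurations are exactly those counted on the left of (A1). ∎

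## APPENDIX B: PROOF OF LEMMA 2

**The first path.** On the event that $\epsilon_2+B$ stays in $(0,h)$, the density of $h$ is the heat kernel of $(0,h)$ with absorbing ends, from $\epsilon_2$ to $h-\epsilon_3$:

$$e^{\mu(h-\epsilon_2-\epsilon_3)-\mu^2x/2}\,\frac2h\sum_{m\ge1}(-1)^{m+1}\sin\frac{m\pi\epsilon_2}h\,\sin\frac{m\pi\epsilon_3}h\;e^{-\pi^2m^2x/2h^2}.$$

Divided by $\epsilon_2\epsilon_3$, this tends to $2e^{\mu h}\alpha_h(x)$. The quotient is bounded by $Ce^{-ch^2-c/h^2}$, by this series for $h\le1$ and by the image series for $h\ge1$.

**Domination.** Given $h$, the condition on $\tilde B$ has probability at most $C\epsilon_1\epsilon_4(1+1/h)^2$. Indeed, within time $y/2$ each of its two paths must either reach $h/2$ before $0$, or stay positive. These two events use disjoint increments.

By dominated convergence we may now fix $h$. The expressions below are continuous in $h,y,\mu$, so we write $h$ for $h+\gamma$.

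**The second path.** We convert the condition on the reversed path by Siegmund duality [18]. Let $\xi$ be $\epsilon_4+\tilde B$ reflected at $0$ and $h$. Compare it with

$$\bar\xi(t)=h-\epsilon_1+\tilde B(t)-\tilde B(y),$$

which is $h$ minus the reversed path at time $y-t$. The difference $\xi-\bar\xi$ increases only when $\xi=0$ and decreases only when $\xi=h$. So it cannot change sign while $0<\bar\xi<h$. This has three consequences.

- If the reversed path leaves $(0,h)$ through $h$, then $\xi(y)\ge h-\epsilon_1$.
- If it leaves through $0$, then $\xi(y)\le h-\epsilon_1$.
- If it does not leave, then $\xi(y)>h-\epsilon_1$ requires it to end above $h-\epsilon_4$. By the absorbing heat kernel, this has probability $O(\epsilon_1\epsilon_4^2)$.

Up to this error, we need the probability that $\xi$ reaches $h$ before $0$, by time $y$, and that $\xi(y)>h-\epsilon_1$. By the strong Markov property it equals

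$$\int_0^y f(t)\,\mathbb P_h\big(\xi(y-t)>h-\epsilon_1\big)\,dt,\qquad \hat f(s)=e^{-\mu(h-\epsilon_4)}\frac{\sinh\kappa\epsilon_4}{\sinh\kappa h}.$$

Here $f/\epsilon_4\to e^{-\mu h}\alpha_h$ boundedly. The second factor, divided by $\epsilon_1$, is at most $C(y-t)^{-1/2}$. It tends to the transition density $\rho(y-t)$ of $\xi$ from $h$ to $h$.

The transform of this density is $\hat\rho=2\phi(h)/\phi'(h)$, where $\frac12\phi''-\mu\phi'=s\phi$ and $\phi'(0)=0$. The solution $\phi(z)=e^{\mu z}(\kappa\cosh\kappa z-\mu\sinh\kappa z)$ gives

$$\hat\rho(s)=\frac{\kappa\coth\kappa h-\mu}{s}.$$

The required probability is therefore $\epsilon_1\epsilon_4[e^{-\mu h}\beta_h(y)+o(1)]$. Multiplying by the density of $h$ and integrating proves the lemma. ∎

## APPENDIX C: PROOF OF LEMMA 3

The drift changes heights in a window by $O(M\delta)=o(1)$, so it can be dropped. Then $S_i=u_{j+2i}-u_j$ is a symmetric two-sided walk with step variance $2v$. Put $m=M/2$, so that $\eta=o(\sqrt m)$. Define

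$$\tau=\min\{i\ge1:S_i<0\},\qquad \tau'=\min\{i\ge1:S_{-i}\le0\}.$$

We use three standard facts about centered walks of finite variance [19]. Let $z\ge0$.

1. The walk $z+S$ stays nonnegative for $n$ steps with probability at most $C(1+z)/\sqrt{n+1}$.
2. The expectation of $z+S_n$ on that event increases to a function $U(z)\le C(1+z)$, which is harmonic for the killed walk. Let $U'$ be its analogue for strict positivity. Then $U(0)U'(0)$, the product of the mean strict and weak ladder heights, is half the step variance, namely $v$.
3. $\mathbb P(\tau>n,\ z\le S_n\le z+1)\le C(1+z)n^{-3/2}$. Consequently $\mathbb E[(1+S_n)e^{-2S_n};\tau>n]\le Cn^{-3/2}$.

Decompose according to the leftmost minimum in the window, and shift that minimum to the origin. The first expectation in the lemma becomes $\sum_{|i|\le m}e_i$, where

$$e_i=\mathbb E\left[\frac{e^{-2S_i}\,(S_{i-m}-S_i+\eta)_+(S_{i+m}-S_i+\eta)_+}{\sum_{|l-i|\le m}e^{-2S_l}}\ ;\ \tau>m+i,\ \tau'>m-i\right].$$

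The denominator is at least $1$. The Markov property at $i$ and facts 1–3 give, for $i\ne0$,

$$e_i\le C|i|^{-3/2}\Big(1+\frac{|\eta|}{\sqrt{m-|i|+1}}\Big).$$

Hence $\sum_{|i|>n}e_i\le Cn^{-1/2}+o(1)$.

Now fix $i$, and truncate the denominator to $|l|\le n$ with $n>|i|$. The same estimate, applied at each omitted $l$, bounds the error by $Cn^{-1/2}+o(1)$. Condition on the first $n$ steps on each side. Let $m\to\infty$, using facts 1 and 2, and then let $n\to\infty$. We obtain

$$e_i\to v\,\mathbb E^\uparrow\left[\frac{e^{-2S_i}}{\sum_{l\in\mathbb Z}e^{-2S_l}}\right],$$

where $\mathbb E^\uparrow$ refers to the Doob transforms of the two halves by $U$ and $U'$.

By fact 3 the denominator has finite mean under $\mathbb E^\uparrow$, so it is almost surely finite. The limits therefore sum to $v$. The proof for $W'$ is identical. ∎

## APPENDIX D: PROOF OF THEOREM 2

**The functional.** Let $w$ be a continuous path with $w(0)=0$ and $N$-periodic increments. For $\Gamma>0$, give a finite family of disjoint arcs of the circle the score

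$$\sum_{[a,b]}2\,[w(b)-w(a)-\Gamma].$$

Let $\Theta(\Gamma)$ be the larger of $2w(N)$ and the supremum of all scores. Let $\Theta_*(\Gamma)$ be the supremum over families inside $[r,N]$. Consider

$$\inf_{\Gamma>0}\{\Gamma-w(r)+\Theta(\Gamma)-\Theta_*(\Gamma)\}.$$

Define $\mathcal F(w)$ as the smaller of this number and its analogue for $-w$ with the two intervals exchanged. The functional is homogeneous of degree one in $w$. For $B$ on the unit circle, with $r$ replaced by $x$, it defines $\mathcal F_x$.

**Truncation.** Take $j=0$ and $\omega=e^{-\Gamma}$ in (6). For $\Gamma\ge C\max_{[0,N]}|u|+2\ln N$, each arc has weight at most $N^{-4}$. Integrating over this range shows that every sample obeys

$$0\le-\ln g\le-\ln G\le C\big(\max_{[0,N]}|u|+\ln N\big).\tag{D1}$$

So all moments of $\ln g/\sqrt N$ are bounded.

Call a path *regular* if it has two properties.

- $|w(b)-w(a)|\le L\sqrt{1+b-a}$ whenever $0\le b-a\le N$.
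- The interval $(0,r)$ contains $N^{0.09}$ disjoint lattice arcs over which $w$ rises by at least $2N^{0.45}$. The same holds for $-w$ on $(r,N)$, with parities exchanged.

The walk and its Brownian approximation are irregular with negligible probability. This follows from exponential tail bounds and from the central limit theorem on blocks of length $N^{0.9}$.

For a regular path, inserting these arcs gives $Q\le\exp[-2N^{0.09}(2N^{0.45}-\Gamma)]$ when $\Gamma<N^{0.45}$. By (D1), this range makes a negligible relative contribution to $G$.

For $\Gamma\ge N^{0.45}$, a family of $n\ge N^{0.11}$ arcs has total rise at most $L\sqrt{n(N+n)}\le n\Gamma/2$. Its weight is then at most $e^{-n\Gamma}$. There are at most $N^{2n}$ such families, so they are negligible compared with the empty one.

We may thus restrict to $\Gamma\ge N^{0.45}$ and to at most $N^{0.11}$ arcs. The same bounds justify these restrictions in $G'$ and in $\mathcal F$. Two facts follow.

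**(i)** If two regular walks differ by at most $\epsilon$ on $[0,N]$, their values of $\ln g$ differ by $O(N^{0.11}\epsilon)+o(1)$.

**(ii)** If $w$ and $u$ are regular and within $L$ of each other, then $\ln g=-\mathcal F(w)+O(N^{1/8})$.

For (ii), replacing each sum by its largest term, and rounding endpoints, costs $O(N^{0.11}L)$ in the logarithm. The integral over $\Gamma$ may be replaced by its largest integrand at the same cost. Indeed, the truncated integrand is at most $e^{u_r-\Gamma}$, and its logarithm has slope $O(N^{0.11})$.

**Part (a).** Write $\mathbb E_\delta$ for the average at dimerization $\delta$. Averaging over the parity of $j$ gives

$$\ln C^z_{\rm typ}=\mathbb E_\delta\ln g+\mathbb E_{-\delta}\ln g .$$

By (ii) and the coupling of Ref. [16], the pair $(u,-\ln g)/\sqrt{vN}$ converges in law to a Brownian path with drift $\mu$ together with its value of $\mathcal F$. The means converge by (D1). The Cameron–Martin formula then gives (a).

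**Part (b).** Put $\lambda=v\delta=O(N^{-3/4})$. Choose a smooth function $\chi$ with $\mathbb E\chi(X)=1$, compactly supported in the interval where $X$ has a smooth positive density $\varrho$.

Replace the shift $(-1)^{i+1}\lambda$ in (1) by $(-1)^{i+1}\lambda\chi(X_i)$. Outside a negligible event, this changes the walk by at most $|\lambda|L\sqrt N=O(LN^{-1/4})$. By (i) and (D1), the mean of $\ln g$ changes by $o(1)$.

Relative to $X$, the variable $X+\lambda\chi(X)$ has density $1+\lambda\varphi+O(\lambda^2)$, uniformly, where $\varphi=-(\varrho\chi)'/\varrho$. Integration by parts gives $\mathbb E\varphi(X)=0$ and $\mathbb E[X\varphi(X)]=1$.

Let $\Lambda_\pm$ be the products of these densities over the ring, for dimerizations $\pm\delta$. Put $\Sigma=\sum_i(-1)^{i+1}\varphi(X_i)$. Expand the products in their centered factors. Distinct monomials are orthogonal, and those of degree at least three have total $L^2$ norm $O((\lambda^2N)^{3/2})$. Therefore

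$$\Lambda_++\Lambda_--2=\lambda^2\Big(\Sigma^2-\sum_i\varphi(X_i)^2\Big)+o(\lambda^2N)\quad\text{in }L^2 .$$

At $\delta=0$, the invariance principle shows that $\Sigma/\sqrt N$ converges, jointly with the scaled walk, to $B(1)/\sqrt v$ plus an independent centered Gaussian. Also $N^{-1}\sum_i\varphi(X_i)^2$ tends to the variance of this limit. The independent Gaussian drops out of the covariance with $\mathcal F_x$. Using (D1) for uniform integrability, we find

$$\ln\frac{C^z_{\rm typ}(\delta)}{C^z_{\rm typ}(0)}=\mathbb E_0[(\Lambda_++\Lambda_--2)\ln g]+o(1)=-\lambda^2N\sqrt{vN}\,\frac{c_x}{v}+o(1).$$

This is (16). ∎
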